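\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{O_{\prec}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\ER}{Erd\H{o}s--R\'enyi }

\begin{document}

\title{Gaussian fluctuations of the Depth First Search tree\\ in an \ER graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We couple the profile of the Depth First Search in the \ER graph $\mathcal G(N,p)$ with an explicit Gaussian process. The error is $p^{-1/4}$ up to logarithms, uniformly in $c=Np>1$, and the exponent $1/4$ is optimal. As a consequence, the height of the tree is asymptotically normal with variance $\bigl(\rho_c(1-\rho_c)+\Li(\rho_c)/c\bigr)N$, where $\rho_c$ is the density of the giant component, exactly when $p\to0$ and $(c-1)^3N\to\infty$. We also find the second term of the expected height, which has order $p^{-1/3}$.
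\end{abstract}

\section{Introduction}

When $c=Np$ is a constant larger than $1$, the \ER graph $\mathcal G(N,p)$ has a giant component with about $\rho_cN$ vertices, where $\rho_c$ is the positive root of $1-\rho=e^{-c\rho}$. This component contains a path of linear length, by a theorem of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, and Krivelevich and Sudakov \cite{KS} gave a short argument showing that the Depth First Search (DFS) finds one. This algorithm moves to an unvisited neighbor whenever it can, and otherwise retreats by one step. Enriquez, Faraud and M\'enard \cite{EFM} proved a law of large numbers for the tree that it draws: for fixed $c$, its contour process divided by $N$ converges to an explicit curve, whose maximum is $\rho_c-\Li(\rho_c)/c$. Here $\Li$ is the dilogarithm.

This law of large numbers was extended to configuration models in \cite{EFMN}. Diskin and Krivelevich \cite{DK} found a simpler derivation of the leading term $(c-1)^2N$ of the height for $c$ close to $1$, and noted that it applies when $c-1\gg N^{-1/3+o(1)}$. The closest results on fluctuations are due to Jacquet and Janson \cite{JJ1}. They proved central limit theorems for the profile and the height in a random digraph with \emph{geometric} outdegrees, where lack of memory makes the depth a Markov chain. The \ER graph corresponds to Poisson outdegrees, for which the Markov property fails, and their study of general outdegrees \cite{JJ2} is mainly of first order.

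In this paper we determine the fluctuations of the whole profile in $\mathcal G(N,p)$, with an error of optimal exponent and uniformly in $c$ (Theorems~\ref{th:main} and~\ref{th:opt}). For the height, the outcome is the following.

\begin{theorem}\label{th:height}
Let $p=p(N)\in(0,1)$ satisfy $c=Np>1$, let $H_N$ be the largest height of a tree in the DFS forest of $\mathcal G(N,p)$, and set
\[
m_N=\Bigl(\rho_c-\frac{\Li(\rho_c)}c\Bigr)N,\qquad
\sigma_N^2=\Bigl(\rho_c(1-\rho_c)+\frac{\Li(\rho_c)}c\Bigr)N .
\]
Then $(H_N-m_N)/\sigma_N$ converges in law to a standard Gaussian variable if and only if
\begin{equation}\label{range}
p\to0\qquad\text{and}\qquad (c-1)^3N\to\infty .
\end{equation}
Under \eqref{range} we also have $\Var H_N\sim\sigma_N^2$ and
\[
\E H_N=m_N+(\mathfrak m+o(1))\,p^{-1/3},\qquad
\mathfrak m=\E\max_{u\in\mathbb R}\,(2\mathsf B_u-u^2)=1.99238\ldots,
\]
where $\mathsf B$ is a two-sided standard Brownian motion.
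\end{theorem}

At the two ends of the range, $\sigma_N^2\sim4(c-1)N$ when $c\to1$, while $\sigma_N^2$ and $N-m_N$ are both equivalent to $\pi^2/(6p)$ when $c\to\infty$. Cube root corrections to expected maxima were found in other models by Barbour \cite{Ba} and by Daniels and Skyrme \cite{DS}. We take the numerical value of $\mathfrak m$ from \cite{JLM}.

Our results are about the DFS tree and give no new bound on the longest path of the graph. For large $c$ that path is known to be longer \cite{Fr}. Its length obeys a law of large numbers \cite{AF,BWY}, and the circumference obeys a central limit theorem for $c\ge20$ \cite{AEKP}.

\section{The Depth First Search algorithm and its fluctuations}

Throughout the paper $M=1/p$, so that $c=N/M$.

\subsection{The algorithm}

As in \cite{EFM}, a vertex is \emph{sleeping}, \emph{active} or \emph{retired}, and the active vertices form a stack. At first only vertex $1$ is active and the others sleep. If the top vertex of the stack has sleeping neighbors, the smallest of them becomes its child and is put on the stack. If not, the top vertex retires. When the stack is empty, a new tree starts from the smallest sleeping vertex. This produces a sequence of plane trees, one for each component, called the DFS forest.

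The \emph{contour process} of one of these trees is the size of the stack minus one during its construction. It starts at $0$, moves by $\pm1$ and ends when it hits $-1$. We write $(X_k)_{k\ge0}$ for the contour process of the largest tree, set equal to $0$ from its final step on.

\subsection{Gaussian approximation of the profile}

Put $\rho_x=0$ for $x\le1$, and $\lambda_x=x(1-\rho_x)$. For $x>0$, let $\hat x$ be the solution in $[1,\infty)$ of $\hat xe^{-\hat x}=xe^{-x}$. Thus $\hat x=x$ if $x\ge1$, and $\lambda_{\hat x}=x$ if $x\le1$. For $x>1$ let
\[
a(x)=\frac{x\rho_x}{x-1},\qquad \gamma(x)=\frac{\rho_x\lambda_x}{1-\lambda_x},\qquad
\delta(x)=\frac{\sqrt{\rho_x(1-\rho_x)(1-x\lambda_x)}}{1-\lambda_x},
\]
and let $a(x)=2$ for $x\le1$. Given independent standard Brownian motions $W,W'$, define for $x>0$
\begin{align*}
r(x)&=\int_1^{\hat x}\rho_u\,du=\hat x\rho_{\hat x}-\Li(\rho_{\hat x}),\\
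\Gamma(x)&=\int_1^{\hat x}\bigl(\gamma(u)\,dW_u+\delta(u)\,dW'_u\bigr)-a(\hat x)\int_x^{\hat x}\frac{dW_u}u,
\end{align*}
and
\[
t(x)=\frac{2(c-x)-r(c)+r(x)}c,\qquad \phi(x)=\frac2{2-r'(x)},\qquad g(x)=\phi(x)\bigl(\Gamma(c)-\Gamma(x)\bigr).
\]
The map $x\mapsto t(x)$ is a decreasing bijection from $(0,c]$ to $[0,\infty)$. We can therefore define a function $h$ and Gaussian processes $G$ and $Z$ on $[0,\infty)$ by
\[
h(t(x))=\frac{r(c)-r(x)}c,\qquad G(t(x))=\frac{g(x)}{\sqrt c},\qquad
Z_k=Nh\Bigl(\frac kN\Bigr)+\sqrt N\,G\Bigl(\frac kN\Bigr).
\]
The parameter $x$ stands for the mean degree among sleeping vertices. On $[0,2\rho_c]$, that is for $x\in[\lambda_c,c]$, the function $h$ is the limiting shape of \cite{EFM}. Its increasing part, the \emph{way up}, corresponds to $x>1$, and the \emph{way down} to $x<1$.

An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $A$, it fails with probability at most $C_AM^{-A}$, where $C_A$ depends only on $A$.

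\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for all $N$ and $p\le1/2$ with $c>1$, the graph $\mathcal G(N,p)$ and the process $Z$ can be coupled with the following properties.
\begin{enumerate}
\item[(i)] There is a path $\bar X$ such that, w.o.p.,
\[
\sup_{k\ge0}|\bar X_k-Z_k|\le M^{1/4}(\log M)^C,
\]
and which runs through the contour processes of all the trees in order. Between two trees it makes some down steps and one up step, and after the last tree it makes only down steps.
\item[(ii)] If $c\ge1+M^{-1/4}$, then w.o.p. $\ \sup_{k\ge0}|X_k-\max(Z_k,0)|\le M^{1/4}(\log M)^C$.
\item[(iii)] Under \eqref{range}, $\ \sigma_N^{-1}\sup_{k\ge0}|X_k-\max(Z_k,0)|\to0$ in probability.
\end{enumerate}
In particular, for fixed $c>1$,
\begin{equation}\label{fclt}
\frac{X_{\lceil tN\rceil}-Nh(t)}{\sqrt N}\longrightarrow G(t)
\end{equation}
in law, for the uniform convergence on compact subsets of $[0,2\rho_c)$.
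\end{theorem}

\begin{remark}
In \cite{EFM}, $c$ is fixed and the tree is that of vertex $1$, conditioned to lie in the giant component. Apart from the negligible event of a tie, this biases the law of $X$ by the size of the giant component. Since this size divided by $N$ is bounded and tends to $\rho_c$, the law changes by $o(1)$ in total variation. So \eqref{fclt} also holds in that setting, as does (ii) with probability tending to $1$.
\end{remark}

\begin{theorem}\label{th:opt}
Fix $c>1$ and $\alpha<1/4$. For any couplings of $X$ and $Z$,
\[
\limsup_{N\to\infty}\P\Bigl(\sup_k|X_k-\max(Z_k,0)|\le N^\alpha\Bigr)<1 .
\]
\end{theorem}

\section{Ladder times and strategy of the proof}

\subsection{The forest in terms of ladder times}

Let $q=-\log(1-p)$ and $\mu_n=qn=\frac nM(1+O(1/M))$. Let $(\xi_n)_{n\ge1}$ be independent exponential variables with rates $\mu_n$, and set
\[
S_n=\sum_{j=1}^n(1-\xi_j).
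\]
We call $m>n$ an \emph{ancestor} of $n$ if $S_m>S_j$ for all $n\le j<m$. The ancestors of $n$ are thus the strict ascending ladder times of the walk started at time $n$. Since $S$ is eventually increasing, this defines a tree $\mathcal T$ on $\{0,1,2,\dots\}$, rooted at infinity. Siblings are ordered by decreasing index.

The next lemma is a form of the last-in first-out queue used by Broutin, Duquesne and Wang \cite{BDW}. Reading heights as numbers of records goes back to Le Gall and Le Jan \cite{LL}.

\begin{lemma}\label{lem:code}
The restriction of $\mathcal T$ to $\{0,\dots,N-1\}$ has the law of the DFS forest of $\mathcal G(N,p)$. The index $n$ stands for the vertex whose discovery leaves $n$ vertices asleep.
\end{lemma}

\begin{proof}
Allow each vertex to scan its neighbors in an order of its own, fixed in advance. We claim that the law of the first plane tree depends only on $N$ and $p$, and that, given this tree, the set of its non-root vertices is uniform among the sets of the right size. We use induction on $N$. The root has a binomial number of neighbors. Each subtree of the root comes from a search in a fresh \ER graph with fewer vertices. By induction, the law of its shape depends only on the number of sleeping vertices, and given the shape, the number of further neighbors of the root that it absorbs is hypergeometric. This proves the first claim. Next, the component $\mathcal C$ of the root is exchangeable, and given $\mathcal C$ the tree is that of $\mathcal G(|\mathcal C|,p)$ conditioned to be spanning. Its law depends only on $|\mathcal C|$, which proves the second claim. The later trees come from fresh graphs as well.

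We may therefore use independent uniform orders, realized as follows. Give each ordered pair $(v,w)$ an independent exponential variable of rate $q$. Each vertex $v$ has a clock, which runs only while $v$ is on top of the stack. It discovers a sleeping vertex $w$ when its clock reaches the variable of $(v,w)$, and it retires when its clock reaches $1$. Each tested edge is then present with probability $1-e^{-q}=p$. When $n$ vertices sleep, the waiting time $\xi_n$ for the next discovery is exponential of rate $qn$, independently of the past. If the stack empties first, we complete $\xi_n$ by an independent idle period of the same rate before starting a new tree. Each vertex brings one unit of work, so $m$ is still active when $n<m$ is discovered if and only if $\xi_{j+1}+\dots+\xi_m<m-j$ for all $n\le j<m$.
\end{proof}

Let $L(n,m)$ be the number of ancestors of $n$ in $(n,m]$, and let
\[
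R_n=\lim_{m\to\infty}\bigl(m-L(n,m)\bigr),
\]
a limit which is eventually attained. The value of $R$ increases by $1$ from a vertex to its parent, so $-R$ is a height function on $\mathcal T$. The contour of $\mathcal T$ started at vertex $N-1$ is
\begin{equation}\label{contour}
\bar X_k=2\bigl(N-1-n(k)\bigr)-k,
\end{equation}
where $n(k)=\min\{n:k_n\le k\}$ and $k_n=2(N-1-n)-R_{N-1}+R_n$. The sequence $(k_n)_{n\ge0}$ is decreasing, and $k_n$ is the time at which $n<N$ is discovered. This path has the form described in Theorem~\ref{th:main}(i). The root of the tree containing $n$ maximizes $R$ on $[n,N-1]$, whence
\begin{equation}\label{HR}
H_N=\max_{0\le n\le m<N}(R_m-R_n).
\end{equation}

\subsection{Strategy of the proof}

The index $n$ runs against the time of the algorithm. In this direction the vertices of the spine are stopping times, unlike the pseudo renewal times of \cite{EFM}. Also, the ladder heights lie in $[0,1]$, and their mean $1/a(x)$ stays regular at the critical point $x=1$.

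We cut the walk into blocks of length $\sqrt M$, on which it is close in law to a homogeneous walk. The ladder variables of the latter have an explicit law (Section~\ref{sec:ladder}). We deduce in Section~\ref{sec:level} that $R_n$ is, up to an error of about $M^{1/4}$, a random nondecreasing function of $S_n$, and that this function is the same on the way up and on the way down. On the way up, $(S_n,R_n)$ is nearly a sum of independent vectors, one for each block. We couple these with Gaussian vectors by a theorem of Zaitsev, as Gou\"ezel \cite{Go} did for blocks of a weakly dependent sequence. The way down follows by matching equal values of $S$ (Section~\ref{sec:coupling}). The three theorems are derived in Sections~\ref{sec:main}--\ref{sec:opt}.

\section{Proofs}

\subsection{Conventions and a priori bounds}

We assume that $M$ is large, and $C,c_0$ denote positive absolute constants. We write $U\prec V$, or $U=\Op(V)$, if $|U|\le(\log M)^CV$ w.o.p. for some $C$, uniformly in all parameters. Such bounds hold simultaneously for polynomially many values of the parameters. Whenever we take expectations, $V$ is deterministic and the moments of $U$ are polynomial in $M$, so the bound passes to $L^2$ and $L^4$ norms. After truncation, Azuma's inequality shows that martingale differences $U_b\prec v_b$, with $v_b\ge1$ deterministic, have partial sums $\Op((\sum v_b^2)^{1/2})$.

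Put $\eps(x)=\min(|x-1|,1)$, $s(x)=x-1-\log x$, and $\kappa(x)=\gamma(x)-a(x)/x$ for $x>1$. In terms of $\theta=x\rho_x$ we have
\[
\rho_x=1-e^{-\theta},\qquad x=\frac\theta{1-e^{-\theta}},\qquad \lambda_x=\frac{\theta}{e^\theta-1}\qquad(x>1).
\]
These formulas show that on $[1,\infty)$ the functions $\rho,a,\gamma,\delta^2$ are bounded and Lipschitz, that $a,\gamma,\delta$ have bounded variation, and that $a(1)=\gamma(1)=2$ and $\delta(1)=0$. Moreover
\begin{equation}\label{small}
1\le a\le2,\qquad \rho_x\asymp\eps(x),\qquad \delta(x)^2+|\kappa(x)|\le C\eps(x)\qquad(x>1).
\end{equation}
Since $s(\hat x)=s(x)$, we have $r'(x)=a(\hat x)s'(x)$ for all $x>0$, and $|d\hat x/dx|\le C/x$ for $x<1$. Hence $\phi$ is Lipschitz, $\phi(x)\asymp x\wedge1$, and $|r''(x)|\le C(x\wedge1)^{-2}$. It follows that $\Var\Gamma(x)\le C/(x\wedge1)$ and, for $x<x'$,
\begin{equation}\label{var}
\Var\bigl(\Gamma(x')-\Gamma(x)\bigr)\le C\frac{x'-x}{(x\wedge1)^2},\qquad \Var\bigl(g(x')-g(x)\bigr)\le C(x'-x).
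\end{equation}
The functions $\gamma$ and $\delta$ decay exponentially. So the usual chaining bound for Gaussian processes gives, simultaneously for all $0<x<x'$,
\begin{equation}\label{mod}
\begin{gathered}
\sqrt M\,g(x)\prec1+\sqrt{M(x\wedge1)},\qquad \sqrt M\bigl(g(x')-g(x)\bigr)\prec1+\sqrt{M(x'-x)},\\
\sqrt M\bigl(\Gamma(x')-\Gamma(x)\bigr)\prec\frac{1+\sqrt{M(x'-x)}}{x\wedge1}\quad\text{if }x\ge1/M.
\end{gathered}
\end{equation}

Let $B=\lfloor\sqrt M\rfloor$. Let $n_-$, $n_+$ and $\bar n$ be multiples of $B$ nearest to $M-M^{3/4}$, $M+M^{3/4}$ and $M\log^2M$. W.o.p.\ $\xi_n<1/2$ for all $n>\bar n/2$, and then $R_n=n$ for these $n$. Thus only the indices $n\le\bar n$ require work.

\begin{lemma}\label{lem:drift}
The following hold simultaneously for all $n<m$.
\begin{enumerate}
\item[(a)] If $n\ge M-1$ and $S_m\le S_n$, then $m-n\prec\eps(m/M)^{-2}$ and $S_n-S_m\prec\eps(m/M)^{-1}$.
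\item[(b)] If $m\le M$ and $S_m\ge S_n$, then $m-n\prec\eps(n/M)^{-2}$ and $S_m-S_n\prec\eps(n/M)^{-1}$.
\item[(c)] For every interval $I$, the number of ancestors $j$ of $n$ with $S_j\in I$ is $\Op(1+|I|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may restrict to indices at most $\bar n$. In (a), the concavity of $j\mapsto1-M/j$ and Bernstein's inequality give
\[
S_m-S_n\ge c_0\,\eps(m/M)(m-n)-\Op(\sqrt{m-n}),
\]
and both claims follow. In (b), we replace $\xi_j$ by the smaller variable $\xi_j\min(1,2\mu_j)$, whose rate is at least $1/2$. The steps then have mean at most $\mu_j-1$, and we get $S_m-S_n\le-c_0\,\eps(n/M)(m-n)+\Op(\sqrt{m-n})$.

By (b), a vertex has $\Op(1)$ ancestors below $M/2$. An ancestor $j\ge M/2$ is a stopping time, and with conditional probability at least $c_0$ the next step exceeds $1/2$. So w.o.p.\ any $\lceil\log^2M\rceil$ consecutive ladder heights after $M/2$ include one larger than $1/2$. This gives (c).
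\end{proof}

\subsection{The ladder increments}\label{sec:ladder}

The \emph{homogeneous walk} of rate $x$ has i.i.d.\ steps $1-\xi$, with $\xi$ exponential of rate $x$. Let $T$ and $\chi$ be its first strict ascending ladder time and height. On $\{T=\infty\}$, which has positive probability only if $x<1$, we let $\chi$ be an independent uniform variable on $[0,1]$.

\begin{lemma}\label{lem:ladder}
For every $x>0$ we have $\E\chi=1/a(x)$. If $x>1$, then $\E T=1/\rho_x$ and $\Cov(T,\chi)<0$, and the variables
\[
U=x\chi-(x-1)T,\qquad w=1-a(x)\chi-\kappa(x)U
\]
are centered and uncorrelated, with $\E w^2=\delta(x)^2/\rho_x$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_x$, $\lambda=\lambda_x$ and $\theta=x\rho=x-\lambda$, and let $0<u<1$. The event $\{T=j+1,\ 1-\chi\in du\}$ says that the $(j+1)$-th point of a Poisson process of rate $x$ falls in $j+du$, and that the $i$-th point is at least $i$ for all $i\le j$. Given the first condition, the second has probability $u/(j+u)$ by Tak\'acs' ballot theorem \cite{Ta}. Since $xe^{-x}=\lambda e^{-\lambda}$, we get
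\[
\P(T=j+1,\ 1-\chi\in du)=xe^{-\theta u}\,du\times\frac{u(j+u)^{j-1}\lambda^je^{-\lambda(j+u)}}{j!}.
\]
The last factor is the law of the total size of a Poisson$(\lambda u)$ number of Poisson$(\lambda)$ Galton--Watson trees. For $x\le1$ we conclude that $\chi$ is uniform. For $x>1$ this law has mean $\lambda u/(1-\lambda)$ and variance $\lambda u/(1-\lambda)^3$. Integrating in $u$, with $xe^{-\theta}=\lambda$, gives $\E\chi=(x-1)/\theta$, $\E T=1/\rho$ and
\[
\Var\chi=\frac{1-x\lambda}{\theta^2},\qquad \Cov(T,\chi)=-\frac{\lambda\Var\chi}{1-\lambda},\qquad \Var T=\frac{(1-\rho)(1+\lambda)}{\rho^2(1-\lambda)}.
\]
As $U=\sum_{j\le T}(1-x\xi_j)$, Wald's identities give $\E U=0$ and $\E U^2=1/\rho$. The formulas above give $\E[(1-\rho T)U]=\lambda/(1-\lambda)=\gamma/\rho$. Since $w=1-\rho T-\gamma U$, we find $\E[wU]=0$ and $\rho\,\E w^2=\rho^3\Var T-\gamma^2$. This equals $\delta^2$, because
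\begin{equation}\label{sumsq}
\gamma^2+\delta^2=\frac{\rho(1-\rho)(1+\lambda)}{1-\lambda}.
\end{equation}
\end{proof}

Block $b$ is the interval $(bB,(b+1)B]$, for $0\le bB<\bar n$. Put
\[
x_b=\frac{bB}M,\quad a_b=a(x_b),\quad \eps_b=\eps(x_b)\vee M^{-1/4},\quad
Y_n=\sum_{j\le n}(1-\mu_j\xi_j),\quad \eta_b=\frac{Y_{(b+1)B}-Y_{bB}}{\sqrt B}.
\]
Consider the walk $(S_{bB+j}-S_{bB})_{0\le j\le B}$, and let $S^*_b$ be its maximum. For $v\ge0$, define
\[
K_b(v)=\#\{\text{ladder times at which this walk is above }v\}-a_b(S_b^*-v)^+ .
\]
We also attach to each block an independent uniform sign.

\begin{lemma}\label{lem:block}
\begin{enumerate}
\item[(a)] If $bB\ge n_-$, then $\E K_b(v)\prec1$ and, simultaneously for all $v\ge0$,
\[
K_b(v)\prec\sqrt{\eps_bB},\qquad K_b(v)-K_b(0)\prec1+\sqrt v .
\]
\item[(b)] If $bB\ge n_+$, there is a function $\eta'_b\prec1$ of the variables of block $b$ such that $(\eta_b,\eta'_b)$ is centered with identity covariance and
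\[
K_b(0)-\E K_b(0)=\sqrt B\bigl(\kappa(x_b)\eta_b+\delta(x_b)\eta'_b\bigr)+\Op(\eps_b^{-1/2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\P'$ be the law under which all the $\xi_j$ of the block have rate $x_b$. Since $\mu_j/x_b=1+O(M^{-1/2})$ in the block,
\[
\E'\Bigl[\Bigl(\frac{d\P}{d\P'}\Bigr)^2\Bigr]=\prod_j\Bigl(1+\frac{(\mu_j-x_b)^2}{x_b(2\mu_j-x_b)}\Bigr)\le1+CM^{-1/2}.
\]
By the Cauchy--Schwarz inequality, bounds of type $\prec$ pass from $\P'$ to $\P$, and every function $F$ of the block satisfies
\begin{equation}\label{transfer}
|\E F-\E'F|\le CM^{-1/4}(\E'F^2)^{1/2}.
\end{equation}
Under $\P'$ we extend the walk beyond the block, and represent its ladder steps by i.i.d.\ copies $(T_i,\chi_i)$ of $(T,\chi)$.

(a) For $0\le v\le\infty$, let $i(v)$ be the number of ladder times in the block at which the walk is at most $v$. Then
\[
K_b(0)-K_b(v)=i(v)-a_b(v\wedge S_b^*)=\sum_{i\le i(v)+1}(1-a_b\chi_i)+O(1).
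\]
The summands are bounded and centered, and $i(v)+1$ is a bounded stopping time for the sequence $(T_i,\chi_i)$. As $K_b(\infty)=0$, we get $\E'K_b(v)=O(1)$. The sum of the first $i$ summands is $\Op(\sqrt i)$. In particular $i(v)\prec1+v\wedge S^*_b$. Since $S_b^*\prec\eps_bB+\sqrt B\prec\eps_bB$, the two pathwise bounds follow. Then \eqref{transfer} gives the bound on the mean.

(b) Write $\eps=\eps_b$, $\omega=\eps^{-1/2}$, $\Delta=\delta(x_b)\sqrt B\le C\sqrt{\eps B}$ and $\zeta=K_b(0)-\kappa(x_b)\sqrt B\,\eta_b$. We claim that
\begin{equation}\label{zeta}
\zeta\prec\Delta+1,\qquad \E\zeta\prec1,\qquad \|\zeta\|_2=\Delta+\Op(\omega),\qquad \E[\zeta\eta_b]\prec\omega .
\end{equation}
We first work under $\P'$. Let $\tau=T_1+\dots+T_J$ be the first ladder time larger than $B$. Chernoff's bound gives $\P'(T>k)\le e^{-c_0\eps^2k}$. So $\tau-B\prec\eps^{-2}$ and $U_i\prec\eps^{-1}$, and then $w_i\prec1$ by \eqref{small}. Replacing $\mu_j$ by $x_b$ changes $\sqrt B\eta_b$ by $\Op(1)$. Therefore
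\[
\sqrt B\,\eta_b=\sum_{i\le J}U_i+\Op(\eps^{-1}),\qquad \zeta=\sum_{i\le J}w_i+\Op(1).
\]
We saw in (a) that $J\prec\eps B\asymp\rho_{x_b}B$, so Bernstein's inequality gives $\zeta\prec\Delta+1$. By Wald's identities and Lemma~\ref{lem:ladder}, the two sums are centered and uncorrelated, and the second has variance
\[
\E'J\;\E' w^2=\delta(x_b)^2\,\E'\tau=\Delta^2+\Op(\eps^{-1}).
\]
In particular $\E'[\zeta\eta_b]\prec1+(\Delta+1)/(\eps\sqrt B)\prec\omega$. This proves \eqref{zeta} under $\P'$. By \eqref{transfer}, passing to $\P$ changes the means of $\zeta$ and $\zeta\eta_b$ by $\Op(1)$, and the mean of $\zeta^2$ by $\Op(\Delta+1)$. So \eqref{zeta} holds under $\P$.

Under $\P$, the variable $\eta_b$ is centered with variance $1$. Let $\iota$ be the sign attached to the block, and set
\[
\zeta'=\zeta-\E\zeta-\E[\zeta\eta_b]\,\eta_b+\omega\iota,\qquad \eta_b'=\zeta'/\|\zeta'\|_2 .
\]
Then $\zeta'-\zeta\prec\omega$ and $\omega\le\|\zeta'\|_2=\Delta+\Op(\omega)$. It follows that $\Delta+\omega\prec\|\zeta'\|_2$, so $\eta'_b\prec1$ and $\zeta'-\Delta\eta'_b\prec\omega$.
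\end{proof}

\subsection{The height as a function of the walk}\label{sec:level}

For $y\ge S_{n_+}$, let $\cN(y)$ be the number of ancestors $m$ of $n_+$ with $S_m\le y$. For $y<S_{n_+}$, put $\cN(y)=2(y-S_{n_+})$. By Lemma~\ref{lem:drift}(c), simultaneously for all $y,y'$,
\begin{equation}\label{lip}
\cN(y)-\cN(y')\prec1+|y-y'| .
\end{equation}

\begin{lemma}\label{lem:level}
For all $n\le\bar n$ we have $R_n-R_{n_+}=\cN(S_n)+\Op(M^{1/4})$. If $n\ge n_+$, this also equals $L(n_+,n)+\Op(M^{1/4})$.
\end{lemma}

\begin{proof}
Let $\bar S_n$ be the maximum of $S$ between $n$ and $n_+$, endpoints included. Recall that $R_n-R_{n_+}$ is the limit of $L(n_+,m)-L(n,m)$.

If $n\ge n_+$, this limit is $L(n_+,n)=\cN(\bar S_n)$, minus the number of ancestors $m$ of $n$ with $S_m\le\bar S_n$. Lemma~\ref{lem:drift}(a) gives $\bar S_n-S_n\prec M^{1/4}$, and we conclude by Lemma~\ref{lem:drift}(c) and \eqref{lip}.

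If $n<n_+$, the limit is $\cN(\bar S_n)-L(n,n_+)$. Let $n'$ be the first multiple of $B$ that is at least $n\vee n_-$. On $[n,n']$ the walk rises by at most $\Op(M^{1/4})$. This follows from Lemma~\ref{lem:drift}(b) if $n<n_-$, and from Bernstein's inequality otherwise. Hence $L(n,n')\prec M^{1/4}$.

There are $O(M^{1/4})$ blocks between $n'$ and $n_+$. For such a block, let $v_b=\max_{[n,bB]}S-S_{bB}$, which depends only on the earlier variables. The block contains $K_b(v_b)+a_b(S_b^*-v_b)^+$ ancestors of $n$, and it raises the running maximum by $(S^*_b-v_b)^+\prec M^{1/4}$. By Lemma~\ref{lem:block}(a), the terms $K_b(v_b)$ are $\Op(M^{1/8})$ and have conditional means $\Op(1)$. By Azuma's inequality their sum is $\Op(M^{1/4})$. Since $|a_b-2|\le CM^{-1/4}$, we obtain
\[
R_n-R_{n_+}=\cN(\bar S_n)-2(\bar S_n-S_n)+\Op(M^{1/4}).
\]
By \eqref{lip}, it remains to check that $\bar S_n=S_n\vee S_{n_+}+\Op(M^{1/4})$. Let $n\le m\le n_+$. If $m\le M-M^{3/4}/2$, then $S_m\le S_n+\Op(M^{1/4})$ by Lemma~\ref{lem:drift}(b). Otherwise $\E(S_{n_+}-S_m)\ge c_0M^{-1/4}(n_+-m)$, and Bernstein's inequality gives
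\begin{equation}\label{below}
S_m\le S_{n_+}+\Op(M^{1/4})\qquad(M-M^{3/4}/2\le m\le n_+).
\end{equation}
\end{proof}

\subsection{Coupling with the Brownian motions}\label{sec:coupling}

We use the following case of a theorem of Zaitsev \cite{Z1}; see \cite[Theorem~2, Corollary~1 and Section~3]{Z2}.

\medskip
\noindent\emph{Let $\tau\ge1$, and let $\zeta_1,\dots,\zeta_n$ be independent centered vectors of $\mathbb R^2$, with identity covariance and norm at most $\tau$. They can be coupled with independent standard Gaussian vectors $\mathsf g_i$ so that, for all $y\ge0$,}
\[
\P\Bigl(\max_{k\le n}\Bigl|\sum_{i\le k}(\zeta_i-\mathsf g_i)\Bigr|\ge C\tau\bigl(\log(n+2)+y\bigr)\Bigr)\le e^{-y}.
\]

Set
\[
\cR(x)=Mr(x)+\sqrt M\,\Gamma(x),\qquad \cS(x)=Ms(x)+\sqrt M\int_1^x\frac{dW_u}u .
\]
Expanding the coefficients at $1$ gives, simultaneously for $|x-1|\le2M^{-1/4}$,
\begin{equation}\label{window}
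\cR(x)=2\cS(x)+\Op(M^{1/4})=M(x-1)^2+2\sqrt M(W_x-W_1)+\Op(M^{1/4}).
\end{equation}

\begin{lemma}\label{lem:coupling}
There are a coupling of $(\xi_n)$ with $(W,W')$ and a random variable $R^*$ such that, simultaneously for all $n\ge M^{1/4}$,
\[
R_n=R^*+\cR(n/M)+\Op\bigl(M^{1/4}\max(1,M/n)\bigr).
\]
\end{lemma}

\begin{proof}
For $bB<n_+$, let $\eta'_b$ be the sign attached to block $b$. The vectors $(\eta_b,\eta'_b)$ are independent and $\Op(1)$. We truncate them at a power of $\log M$, then restore their mean and covariance by an affine map. W.o.p.\ this changes their partial sums by $o(1)$. Zaitsev's theorem then provides $W,W'$ such that
\[
\sqrt B\sum_{b'<b}(\eta_{b'},\eta'_{b'})=\sqrt M\,(W_{x_b},W'_{x_b})+\Op(M^{1/4}).
\]
Thus $Y_n=\sqrt MW_{n/M}+\Op(M^{1/4})$ for $n\le\bar n$. The centered steps of $S$ are $(Y_j-Y_{j-1})/\mu_j$. Summation by parts gives, with $x_+=n_+/M$ and for $M^{1/4}\le n\le\bar n$,
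\begin{equation}\label{Sapprox}
S_n-S_{n_+}=\cS(n/M)-\cS(x_+)+\Op\bigl(M^{1/4}\max(1,M/n)\bigr).
\end{equation}
We take $R^*=R_{n_+}-\cR(x_+)$. Beyond $\bar n$, both $R_n-n$ and $\cR(n/M)-n$ are constant up to $\Op(1)$, so we assume $n\le\bar n$.

\medskip
\noindent\emph{The way up: the mean.} For $n\ge n_+$, Lemma~\ref{lem:level} reduces the problem to $L(n_+,n)$. Let $m>n_+$, $\eps=\eps(m/M)$ and $k=\lceil\eps^{-2}\log^CM\rceil$. Suppose that $m-k\ge n_+$. By Lemma~\ref{lem:drift}(a), w.o.p.\ $m$ is an ancestor of $n_+$ if and only if $S_m>S_{m-j}$ for $1\le j\le k$. This event is decreasing in the $\xi_j$, and the rates involved are $m/M+O(k/M)$, where $k/M=o(\eps)$. A homogeneous walk of such a rate $x$ stays positive forever with probability $1/\E T=\rho_x$, and w.o.p.\ this is decided within $k$ steps. By monotone comparison,
\[
\P(m\text{ is an ancestor of }n_+)=\rho_{m/M}+\Op(\eps^{-2}/M).
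\]
These errors sum to $\Op(M^{1/4})$. The remaining indices $m$ lie within $\Op(\sqrt M)$ of $n_+$. There $S$ rises by $\Op(M^{1/4})$, so they contribute $\Op(M^{1/4})$ to $L(n_+,n)$, and as much to $\sum_m\rho_{m/M}$. Hence
\begin{equation}\label{mean}
\E L(n_+,n)=M\bigl(r(n/M)-r(x_+)\bigr)+\Op(M^{1/4}).
\end{equation}

\noindent\emph{The way up: the fluctuations.} Let $\bar S_n=\max_{[n_+,n]}S$ and $V_b=\bar S_{bB}-S_{bB}$. By Lemma~\ref{lem:drift}(a), $V_b\prec\eps_b^{-1}$. If $n$ is a multiple of $B$, then, summing over the blocks between $n_+$ and $n$,
\[
L(n_+,n)=\sum_b\Bigl[K_b(0)+a_b(S_{(b+1)B}-S_{bB})\Bigr]+\sum_b\bigl[K_b(V_b)-K_b(0)\bigr]+\sum_ba_b(V_{b+1}-V_b).
\]
We center each of the three sums. The third is $\Op(M^{1/4})$ by summation by parts. The terms of the second are $\Op(\eps_b^{-1/2})$ by Lemma~\ref{lem:block}(a). By Lemma~\ref{lem:drift}(a), w.o.p.\ $V_b$ is unchanged if the maximum is taken over the last $\lceil\log^CM\rceil$ blocks only. After this change, the second sum splits into $\Op(1)$ sums of independent terms. Since
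\begin{equation}\label{sumeps}
\sum_b\eps_b^{-1}\prec\sqrt M,
\end{equation}
the centered second sum is $\Op(M^{1/4})$.

In the first sum, the centered increment of $S$ over block $b$ is $\sqrt B\eta_b/x_b+\Op(1)$. We apply Lemma~\ref{lem:block}(b) and recall that $\kappa(x)+a(x)/x=\gamma(x)$. The errors are independent and centered, so by \eqref{sumeps}
\begin{align*}
L(n_+,n)-\E L(n_+,n)&=\sqrt B\sum_b\bigl(\gamma(x_b)\eta_b+\delta(x_b)\eta'_b\bigr)+\Op(M^{1/4})\\
&=\sqrt M\bigl(\Gamma(n/M)-\Gamma(x_+)\bigr)+\Op(M^{1/4}).
\end{align*}
The last step is a summation by parts, as $\gamma$ and $\delta$ have bounded variation. With \eqref{mean}, this proves the lemma for the multiples of $B$ from $n_+$ on. For $n$ inside block $b$,
\begin{align*}
L(n_+,n)-L(n_+,bB)&=a_b(\bar S_n-\bar S_{bB})+K_b(V_b)-K_b(\bar S_n-S_{bB})\\
&=a_b(S_n-S_{bB})+\Op(M^{1/4})=\rho_{x_b}(n-bB)+\Op(M^{1/4}),
\end{align*}
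and $\cR(n/M)-\cR(x_b)$ satisfies the same final estimate.

\medskip
\noindent\emph{The top.} Let $M-M^{3/4}/2\le n\le n_+$. Lemma~\ref{lem:level}, \eqref{lip} and \eqref{below} give $R_n-R_{n_+}=2(S_n-S_{n_+})+\Op(M^{1/4})$. We conclude by \eqref{Sapprox} and \eqref{window}.

\medskip
\noindent\emph{The way down.} Let $M^{1/4}\le n<M-M^{3/4}/2$. Put $x=n/M$, $\eps=\eps(\hat x)\asymp\eps(x)$ and $d=(M\eps x)^{-1/2}\log^CM$, so that $d=o(\eps)$. At $z=\hat x\pm d$, the difference $\cS(z)-\cS(x)$ has a mean of sign $\pm$ and order $M\eps d$, and a variance at most $CM\eps/x$. Hence w.o.p.\ $\cS(z)=\cS(x)$ for some $z$ with $|z-\hat x|\le d$.

Let $m=\lfloor Mz\rfloor$, an index covered by the previous steps. By \eqref{Sapprox}, $S_m-S_n\prec M^{1/4}/x$. By Lemma~\ref{lem:level} and \eqref{lip}, $R_m-R_n\prec M^{1/4}/x$. It remains to compare $\cR(z)$ with $\cR(x)$. The definitions give $\cR(x)=\cR(\hat x)+a(\hat x)(\cS(x)-\cS(\hat x))$. Substituting $\cS(x)=\cS(z)$, we get
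\[
\cR(z)-\cR(x)=M\int_{\hat x}^z\bigl(a(u)-a(\hat x)\bigr)s'(u)\,du
+\sqrt M\int_{\hat x}^z\Bigl[\Bigl(\gamma(u)-\frac{a(\hat x)}u\Bigr)dW_u+\delta(u)\,dW'_u\Bigr].
\]
By \eqref{small}, simultaneously for all $|z-\hat x|\le d$, the right side is
\[
\Op\bigl(M\eps d^2+\sqrt{M\eps d}\,\bigr)=\Op\bigl(x^{-1}+(M/x)^{1/4}\bigr)=\Op(M^{1/4}/x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:main}

We use the coupling of Lemma~\ref{lem:coupling}, and sample the graph conditionally on its DFS forest by Lemma~\ref{lem:code}.

\medskip
\noindent\emph{Proof of (i).} For $n\ge M^{1/4}$, Lemma~\ref{lem:coupling} gives
\begin{equation}\label{kn}
k_n=Nt(n/M)-\sqrt M\bigl(\Gamma(c)-\Gamma(n/M)\bigr)+\Op\bigl(M^{1/4}/\phi(n/M)\bigr).
\end{equation}
Given $k\ge0$, define $x$ by $Nt(x)=k$, and put $\nu=Mx-\sqrt Mg(x)/2$. Then $Z_k=2(N-\nu)-k$. By \eqref{contour}, we must show that $n(k)-\nu\prec M^{1/4}$.

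Let $D=M^{1/4}\log^KM$, and suppose first that $Mx\ge D\log M$. Let $n=\nu+y$ be an integer with $D\le|y|\le2D$. By \eqref{mod},
\[
|n-Mx|\le2D+\Op\bigl(\sqrt{M(x\wedge1)}\,\bigr).
\]
We expand \eqref{kn} at $x$, using $Nt'=-2M/\phi$, the bound on $r''$ and \eqref{mod}. This yields
\[
k_n-k=-\frac2{\phi(x)}\Bigl(y+O(D/\log M)+\Op(M^{1/4})\Bigr),
\]
where the power of the logarithm in the last term does not depend on $K$. For a large constant $K$, the sign of $k_n-k$ is therefore opposite to that of $y$. Since $(k_n)$ decreases, $|n(k)-\nu|\le2D$.

If $Mx<D\log M$, then $n(k)\prec M^{1/4}$ because $n(\cdot)$ is nonincreasing, and $\nu\prec M^{1/4}$ by \eqref{mod}. All these bounds hold on one event of overwhelming probability, which proves (i).

\medskip
\noindent\emph{Proof of (ii) and (iii).} Let $\eps=\eps(c)$. We have $m_N\asymp\eps^2N$ and $\sigma_N^2\asymp\eps M$, and \eqref{range} is equivalent to $\eps^3M\to\infty$. In (iii) we may assume $\eps<M^{-1/4}$, since otherwise (ii) is stronger. Call a quantity \emph{small} if it is $\Op(M^{1/4})$ in case (ii), and $o(\sqrt{\eps M})$ in probability in case (iii). The assertions below hold w.o.p.\ in case (ii), and with probability tending to $1$ in case (iii).

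Write $z_k=Nh(k/N)$. In case (ii), \eqref{mod} shows that $Z-z$ has increments $\Op(1+\sqrt{|k-k'|})$, and that it is $\Op(\sqrt{\eps M})$ on $[0,4\rho_cN]$. In case (iii), \eqref{var} shows that the Gaussian process
\begin{equation}\label{tight}
u\mapsto(Z-z)_{u\eps M}/\sqrt{\eps M}
\end{equation}
has increments of variance at most $C|u-u'|$. So it is tight on compact sets, and its supremum after division by $1+u$ is bounded in probability.

The slope of $z$ is $\phi(x)-1$, which is $O(\eps)$ on $[0,4\rho_cN]$. On the way up $z$ is concave, and it reaches its maximum $m_N$ before time $2(N-M)$. Let $k'$ be the time on the way down at which $z=m_N/2$. Then $z\ge m_N/2$ on $[N-M,k']$. After $k'$ we have $x\le1-c_0\eps$, and the slope is at most $-c_0\eps$. Finally, $z$ vanishes at $2\rho_cN$.

Consider the tree containing the vertex $\lfloor M\rfloor$. Its root $N-1-j_0$ maximizes $S$ on $[\lfloor M\rfloor,N-1]$. By Lemma~\ref{lem:drift}(a),
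\begin{equation}\label{root}
j_0\prec\eps^{-2}.
\end{equation}
Moreover $\E(S_{N-1}-S_{N-1-j})\ge c_0\eps j$ in this range, so Kolmogorov's inequality on dyadic intervals shows that $\eps^2j_0$ is bounded in probability. The tree starts at a time $\tau\le2j_0$. By (i) and the above estimates,
\[
\sup_{k\le3\rho_cN}|\bar X_{\tau+k}-\bar X_\tau-Z_k|\quad\text{is small.}
\]
Let $k''$ be the duration of its contour. The tree contains all the indices from its root down to $\lfloor M\rfloor$, so $k''\ge N-M$. Since $Z-z=o(m_N)$ on $[0,3\rho_cN]$, we deduce that $k'\le k''\le3\rho_cN$. Thus the difference between the contour and $Z$ is small up to time $k''$, and in particular $Z_{k''}$ is small.

The quantity $\sup_{k\ge k''}(Z_k-Z_{k''})$ is small too. In case (ii) it is $\Op(1/\eps)$. In case (iii) the slope of $z$ after $k'$, on the scale of \eqref{tight}, is at most $-c_0\sqrt{\eps^3M}$, which tends to $-\infty$.

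It remains to see that this tree, which has at least $c_0\eps N$ vertices, is the largest. In case (ii), the earlier trees have $j_0$ vertices in total. The later ones use only indices below $(1-c_0\eps)M$, by \eqref{contour} and $k''\ge k'$, so their sizes are $\Op(\eps^{-2})$ by Lemma~\ref{lem:drift}(b). In case (iii), we use the fact that the second largest component has $o(\eps N)$ vertices in probability when $\eps\to0$ and $\eps^3N\to\infty$ \cite{Lu}.

Finally, for fixed $c$ the negative part of $Z_{tN}$ is $\Op(1)$ on compact subsets of $[0,2\rho_c)$, so (ii) implies \eqref{fclt}.\qed

\subsection{Proof of Theorem~\ref{th:height}}

Assume \eqref{range}. The variable $\cR(c)$ is Gaussian with mean $Mr(c)=m_N$. By \eqref{sumsq} and the identity $d\rho_x/dx=\rho_x(1-\rho_x)/(1-\lambda_x)$, its variance is
\[
M\int_0^{\rho_c}\Bigl(1-\frac{(1-\rho)\log(1-\rho)}\rho\Bigr)d\rho=M\bigl(\Li(\rho_c)+c\rho_c(1-\rho_c)\bigr)=\sigma_N^2 .
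\]
Let $\mathsf B_u=M^{1/6}(W_{1+uM^{-1/3}}-W_1)$, extended to a two-sided Brownian motion. Put $\Omega_u=u^2+2\mathsf B_u$ and $\mathcal M=-\min\Omega$, so that $\E\mathcal M=\mathfrak m$. Since $M^{1/3}=o(\sigma_N)$, all the claims made under \eqref{range} follow from
\begin{equation}\label{L2}
M^{-1/3}\bigl(H_N-\cR(c)\bigr)-\mathcal M\longrightarrow0\quad\text{in }L^2 .
\end{equation}

A vertex $n<M/2$ has $\Op(1)$ ancestors up to $\lceil M/2\rceil$, and its other ancestors are ancestors of $\lceil M/2\rceil$. So \eqref{HR} and Lemma~\ref{lem:coupling} give
\[
H_N=\max_{1/2\le x\le x'\le c}\bigl(\cR(x')-\cR(x)\bigr)+\Op(M^{1/4}).
\]
This estimate also holds in $L^2$. Indeed $N-m_N=O(M)$, and $N-1-H_N$ is at most the last index $n$ with $\xi_n\ge1$, whose moments are polynomial in $M$.

By \eqref{mod}, up to errors $\Op(M^{1/4})$, the process $\cR$ decreases on $[1/2,1-M^{-1/4}]$ and increases on $[1+M^{-1/4},\infty)$. Put $v=M^{1/3}\min(c-1,M^{-1/4})$, which tends to infinity. Using \eqref{window}, we obtain, up to errors $\Op(M^{-1/12})$,
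\[
\max_{|u|\le v}(-\Omega_u)\le M^{-1/3}\bigl(H_N-\cR(c)\bigr)\le\sup_{u\le u'\le v}(\Omega_{u'}-\Omega_u)-\Omega_v .
\]
The left side differs from $\mathcal M$ by $o(1)$ in $L^2$. On the right, the pairs with $u'\ge0$ give at most $\mathcal M+\sup_{0\le u'\le v}(\Omega_{u'}-\Omega_v)$. As $v^2-u'^2\ge v(v-u')$, the last supremum is dominated by an exponential variable of mean $2/v$. The pairs with $u'\le0$ give $\mathcal M'-\Omega_v$, where $\mathcal M'=\sup_{u\le u'\le0}(\Omega_{u'}-\Omega_u)$. The variable $\mathcal M'$ has moments of all orders, as one sees by summing the exponential tail bounds for a Brownian motion with drift over the intervals $u'\in[-j-1,-j]$. So the positive part of $\mathcal M'-\Omega_v$ tends to $0$ in $L^2$. This proves \eqref{L2}.

Conversely, if \eqref{range} fails, then $\eps(c)^3M$ is bounded along a subsequence. Along a further subsequence, either $M$ is bounded or $c\to1$. In the first case $\sigma_N$ is bounded, so $(H_N-m_N)/\sigma_N$ lives on a lattice whose span is bounded below. In the second case $m_N/\sigma_N\asymp\sqrt{\eps(c)^3M}$ is bounded, so $(H_N-m_N)/\sigma_N$ is bounded below. Neither is compatible with a standard Gaussian limit.\qed

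\subsection{Proof of Theorem~\ref{th:opt}}\label{sec:opt}

We compare the times needed to cross a thin band of heights on the way up and on the way down. They are correlated for $X$, and asymptotically independent for $Z$.

Suppose that the probability in the statement tends to $1$ along a subsequence. Fix $\max(2\alpha,1/3)<\beta<\beta'<1/2$ and $x\in(\lambda_c,1)$. Let $\ell=\lfloor N^\beta\rfloor$ and $n=\lfloor Mx\rfloor$. Constants may now depend on $c$ and $x$. Take neighborhoods of $Nt(x)$ and $Nt(\hat x)$ whose length is a small multiple of $N$. Let $u_1,u_4$ in the first, and $u_2,u_3$ in the second, be the smallest solutions of
\begin{equation}\label{four}
u_1+Z_{u_1}=2(N-n),\qquad Z_{u_2}=Z_{u_1},\qquad Z_{u_3}=Z_{u_4}=Z_{u_1}-\ell .
\end{equation}
The slope of $h$ lies in $(-1,0)$ at $t(x)$ and is positive at $t(\hat x)$. By \eqref{mod}, these solutions exist w.o.p., and any times in the same neighborhoods that solve \eqref{four} up to an error $e$ are within $O(e)+\Op(1)$ of them. We compute in two ways the limit in law of $(A,A')/\sqrt\ell$ after deterministic centering, where $A=u_4-u_1$ and $A'=u_2-u_3$.

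\medskip
\noindent\emph{From the tree.} Realize $X$ as in Lemma~\ref{lem:code}, and let $m$ be the first ancestor of $n$ larger than $M$. By Lemma~\ref{lem:drift}(b), $L(n,m)\prec1$. Hence $S_m-S_n\prec1$, and Bernstein's inequality gives $m=M\hat x+\Op(\sqrt M)$. Let $(T_i,\chi_i)_{i\le\ell}$ be the next $\ell$ ladder steps, ending at $m'$. The time $m$ is a stopping time, and the next $O(\ell)$ rates are $\hat x+\Op(M^{-1/2})$. The likelihood ratio computation of Lemma~\ref{lem:block} shows that, up to $o(1)$ in total variation, these ladder steps are i.i.d.\ with the law of Lemma~\ref{lem:ladder} at rate $\hat x$, and independent of $(\xi_j)_{j\le n}$.

Consider the times, in the contour $X$, at which $n$, $m$ and $m'$ are discovered and at which $m'$ retires. By \eqref{root}, they solve \eqref{four} with $X$ in place of $Z$ up to $\Op(1)$. By our assumption they are therefore within $o(\sqrt\ell)$ of $u_1,u_2,u_3,u_4$ with probability tending to $1$. Let $j$ be the first positive integer with $S_{n-j}>S_{m'}$. Counting up and down steps gives
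\[
A'=2\sum_{i\le\ell}T_i-\ell+o_{\P}(\sqrt\ell),\qquad A=2j+\ell+o_{\P}(\sqrt\ell).
\]
The steps of $S_{n-j}-S_n$ have mean $1/x-1+O(\ell/M)$ for $j=O(\ell)$. Hence
\[
(1/x-1)\,j=\sum_{i\le\ell}\chi_i-\Xi+o_\P(\sqrt\ell),
\]
where $\Xi$ is the centered sum of a deterministic number of the variables $\xi_n,\xi_{n-1},\dots$. The limit is therefore a Gaussian vector whose coordinates have covariance $4\Cov(T,\chi)/(1/x-1)$. This is not zero, by Lemma~\ref{lem:ladder}.

\medskip
\noindent\emph{From the Gaussian process.} Let $\mathcal F$ be generated by the values of $W,W'$ on the grid of mesh $N^{\beta'}/M$. In our two neighborhoods, $Z-\E[Z\mid\mathcal F]\prec N^{\beta'/2}$. Solving \eqref{four} for $\E[Z\mid\mathcal F]$ thus gives $\mathcal F$-measurable times $Nt(x_1)$ and $Nt(x_2)$ within $\Op(N^{1/4})$ of $u_1$ and $u_2$. Here $x_1-x$ and $x_2-\hat x$ are $\Op(N^{-1/2})$. The second equation of \eqref{four} gives
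\[
\sqrt M\bigl(r(x_2)-r(\hat x_1)\bigr)=g(\hat x)-g(x)+o_\P(1).
\]
The Gaussian variable $g(\hat x)-g(x)$ is not degenerate, as it involves the increments of $W$ on $[x,1]$. Since $\beta'<1/2$, the points $x_2$ and $\hat x_1$ are more than three grid cells apart with probability tending to $1$.

Now we linearize \eqref{four}, using \eqref{mod}. Up to a deterministic term and an error $\Op(N^{1/8})=o(\sqrt\ell)$, the variable $A$ is a fixed linear combination of increments of $\sqrt MW$ and $\sqrt MW'$. These are taken over intervals of deterministic lengths of order $\ell/M$, with an endpoint at $x_1$ or $\hat x_1$. The same holds for $A'$, with an endpoint at $x_2$.

Given $\mathcal F$, the two combinations are Gaussian. Their means are $\Op(\ell N^{-\beta'/2})=o(\sqrt\ell)$, and their variances divided by $\ell$ tend to constants, because $\ell=o(N^{\beta'})$. They are conditionally independent when they involve different grid cells. So the limit has independent coordinates, which contradicts the first computation.\qed

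\end{document}
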